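\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\L{{\bf L}}
\def\R{{\mathbb R}}
\def\Nat{{\mathbb N}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\tv{\mathop{\mathrm{Tot.Var.}}}
\def\D{{\cal D}}
\def\O{{\cal O}}
\def\E{{\cal E}}
\def\Res{{\cal R}}
\def\bfe{{\bf e}}
\def\bfn{{\bf n}}
\def\bft{{\bf t}}
\def\step#1{\medskip\noindent{\bf #1.}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{\bf The Universal Convergence Rate for Hyperbolic Conservation Laws
Can Be Slower than Every Power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a strictly hyperbolic system of conservation laws with a strictly convex
entropy, Bressan and Guerra proved that all $\ve$-approximate solutions with
small total variation approach the exact solution at a common rate
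$\varrho(\ve)$. They asked for the size of this rate, and suggested
$\sqrt\ve\,|\ln\ve|$. We show that in general no power of $\ve$ is an upper
bound. For an explicit analytic $4\times4$ system and one fixed initial datum
of arbitrarily small variation, there are $\ve$-approximate solutions whose
error exceeds $\exp(-|\ln\ve|^{9/10})$. All fields of this system are linearly
degenerate. For every system with this property we also prove the bound
$\varrho(\ve)\le C\exp(-c|\ln\ve|^{1/2})$.
\end{abstract}

\section{Introduction}\label{sec:1}

Let
\begin{equation}\label{cl}
u_t+f(u)_x=0,\qquad\qquad u(0,x)=\bar u(x)
\end{equation}
be a strictly hyperbolic $n\times n$ system, with a smooth flux defined near
the origin and with genuinely nonlinear or linearly degenerate fields. On a
domain $\D\subset\L^1(\R;\R^n)$ that contains all functions of small total
variation, it generates a semigroup $S$ of entropy weak solutions, obtained as
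limits of front tracking approximations \cite{Bbook,BLY}. This semigroup
satisfies
\begin{equation}\label{Slip}
\|S_t\bar u-S_s\bar v\|_{\L^1}\le L_0\bigl(|t-s|+\|\bar u-\bar v\|_{\L^1}\bigr),
\qquad \tv\{S_t\bar u\}\le L_0\tv\{\bar u\}.
\end{equation}
When there is a strictly convex entropy $\eta$ with flux $q$, Bressan and
Guerra \cite{BG} proved that the trajectories of $S$ are the only entropy weak
solutions with values in $\D$. A version without entropies is in \cite{BDL}.

The main motivation given in \cite{BG} is a consequence for approximations.
If the conservation law and the entropy inequality hold up to an error $\ve$,
and the total variation stays small, then the distance from the exact solution
is at most $\varrho(\ve)$, where $\varrho(\ve)\to0$ as $\ve\to0$. This
\emph{universal convergence rate} does not depend on how the approximation was
produced. Its existence follows from compactness. To estimate it is posed as
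the major open problem in \cite{BG}; see also \cite[Section~7]{Bsurvey}. By
analogy with the Glimm scheme \cite{BM} and with vanishing viscosity \cite{BY},
the rate $\sqrt\ve\,|\ln\ve|$ is suggested in \cite{BG}. Error bounds are
available if one also monitors the location of the large jumps and the
oscillation between them \cite{BCS,GS}. Moreover, H\"older stability of BV
solutions is known in classes much larger than BV, for $2\times2$ systems and
for gas dynamics \cite{CFK1,CFK2}. One would thus expect at least
$\varrho(\ve)=\O(\ve^\alpha)$ for some $\alpha>0$.

The purpose of this paper is to show that this is false, and to determine the
type of decay that takes its place for linearly degenerate systems.

We first recall from \cite{BCS,BG} the class of approximations. Fix constants
$M\ge3$ and $C_0>0$. For $\tau<\tau'$, call $V(\tau,\tau')$ the supremum of
$\tv\{u(t)\}$ over $[\tau,\tau']$. Given two functions $a,b$ of $(t,x)$, set
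$$\langle a,b\,;\vp\rangle\doteq\int(a\vp)(\tau,x)\,dx-\int(a\vp)(\tau',x)\,dx
+\int_\tau^{\tau'}\!\!\int(a\vp_t+b\vp_x)\,dx\,dt .$$
A map $u:[0,T]\to\D$ is an \emph{$\ve$-approximate solution} if it has the
following two properties.
\begin{itemize}
\item[{\bf (AL)}] {\it For all $\tau<\tau'$ one has
$\|u(\tau')-u(\tau)\|_{\L^1}\le M(\tau'-\tau+\ve)\,V(\tau,\tau')$.}
\item[{\bf (P$_\ve$)}] {\it For all $\tau<\tau'$ in $\ve\Nat$ and all
$\vp\in{\cal C}^1_c(\R^2)$ one has
\begin{align*}
\bigl|\langle u,f(u)\,;\vp\rangle\bigr|
&\le C_0\,\ve\,\|\vp\|_{W^{1,\infty}}(\tau'-\tau)\,V(\tau,\tau'),\\
\langle\eta(u),q(u)\,;\vp\rangle
&\ge-C_0\,\ve\,\|\vp\|_{W^{1,\infty}}(\tau'-\tau)\,V(\tau,\tau')
\qquad\hbox{if }\vp\ge0 .
\end{align*}}
\end{itemize}
Given $T,R>0$ and a small $\delta>0$, let $\varrho(\ve)$ be the supremum of
$\|u(t)-S_tu(0)\|_{\L^1}$ over all $t\in[0,T]$ and all $\ve$-approximate
solutions supported in $[-R,R]$ with $V(0,T)\le\delta$.

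Our example is written in terms of variables $w=(w_1,\dots,w_4)$ near the
origin, with indices taken modulo 4. Let
$(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(-2,-1,1,2)$ and
\begin{equation}\label{sys}
\begin{aligned}
u_i&=w_i+w_{i+1}^3+w_{i+2}^5+w_{i+3}^7,
&\qquad \eta&=\textstyle\sum_jw_j^2,\\
f_i&=\lambda_iw_i+\lambda_{i+1}w_{i+1}^3+\lambda_{i+2}w_{i+2}^5
+\lambda_{i+3}w_{i+3}^7,
& q&=\textstyle\sum_j\lambda_jw_j^2 .
\end{aligned}
\end{equation}
Since $u=w+\O(|w|^3)$, these formulas define $f,\eta,q$ as analytic functions
of $u$ on a small ball, where $\eta=|u|^2+\O(|u|^4)$ is uniformly convex. We
have $\partial_{w_j}(f,q)=\lambda_j\,\partial_{w_j}(u,\eta)$. Hence $\eta$ is
an entropy with flux $q$, and the eigenvalues of $Df$ are the constants
$\lambda_j$. The system is strictly hyperbolic and all of its fields are
linearly degenerate. Its semigroup is simply
\begin{equation}\label{exact}
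w_j(t,x)=\bar w_j(x-\lambda_jt),\qquad j=1,\dots,4 .
\end{equation}

\begin{theorem}\label{t:1}
Consider the system \eqref{sys}. For every $\delta>0$ there is an initial
datum $\bar u$ with the following property. For every sufficiently small
$\ve>0$ there is an $\ve$-approximate solution $u^\ve:[0,1]\to\D$, supported
in $[-2,2]$, such that $u^\ve(0)=\bar u$, $\tv\{u^\ve(t)\}\le\delta$ for all
$t$, and
\begin{equation}\label{lower}
\|u^\ve(1)-S_1\bar u\|_{\L^1}\ge\exp\bigl(-|\ln\ve|^{9/10}\bigr).
\end{equation}
In particular, taking $T=1$ and $R=2$, one has
$\ve^{-\alpha}\varrho(\ve)\to+\infty$ as $\ve\to0$, for every $\alpha>0$.
\end{theorem}

Our second result shows that a lower bound of this form is the most one can
obtain from linearly degenerate fields, apart from the value of the exponent.

\begin{theorem}\label{t:2}
Let \eqref{cl} be any strictly hyperbolic $n\times n$ system whose fields are
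all linearly degenerate. There exist $\delta,c>0$ and, for each $T>0$, a
constant $C$ such that the following holds for $0<\ve<1$. If $u$ satisfies
{\bf (AL)}, the first inequality in {\bf (P$_\ve$)}, and $V(0,T)\le\delta$, then
\begin{equation}\label{upper}
\|u(t)-S_tu(0)\|_{\L^1}\le C\exp\bigl(-c\,|\ln\ve|^{1/2}\bigr)
\qquad\hbox{for all }t\in[0,T].
\end{equation}
\end{theorem}

To prove Theorem~\ref{t:1} we make a nonzero wave disappear. We then move the
resulting error to shorter and shorter scales, until Lipschitz test functions
hardly detect it. Three facts make this possible.
\begin{itemize}
\item[(i)] A thin packet of waves of one family is transported exactly. Because
the contact curves are not straight, it can carry any small combination of the
four conserved quantities, together with a positive amount of entropy.
\item[(ii)] The packets can be scheduled so that few of them exist at any one
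time. The total variation then stays small, although their number is huge.
\item[(iii)] Entropy cannot be created, so each packet must inherit its entropy
from earlier ones. The two outer families allow us to reuse the same entropy
many times.
\end{itemize}
Cancelling a residual by waves on successively finer scales is the idea of
convex integration \cite{DS}. For one-dimensional systems it has been used in
\cite{CVY,K} to construct non-unique solutions of low regularity. The
difference here is that we must stay in the class of small BV functions, where
uniqueness holds. The proof of Theorem~\ref{t:2} is an iteration over scales,
based on a stability estimate for $S$ in a weak norm.

Section~\ref{sec:2} contains the lemmas. The two theorems are proved in
Sections~\ref{sec:3} and~\ref{sec:4}, and Section~\ref{sec:5} discusses their
scope.

\section{Preliminary lemmas}\label{sec:2}

The first lemma is needed only for Theorem~\ref{t:2}. For $h>0$ define
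$$\|z\|_h\doteq\sup\Bigl\{\int\vp\cdot z\,dx\ ;\ |\vp|\le1,\
\mathrm{Lip}(\vp)\le1/h\Bigr\}.$$
Comparing $z$ with its mollification at scale $h$, one finds
\begin{equation}\label{interp}
\|z\|_{\L^1}\le C\bigl(\|z\|_h+h\tv\{z\}\bigr).
\end{equation}

\begin{lemma}\label{l:weak}
Assume that all fields of \eqref{cl} are linearly degenerate. There is a
constant $C$ such that the following holds for all small $\delta>0$. If
$\bar v,\bar v'\in\L^1$ have total variation at most $\delta$, and
$\bar z=\bar v'-\bar v$, then for all $t,h>0$
\begin{equation}\label{weak}
\|S_t\bar v'-S_t\bar v\|_h\le C\Bigl(\|\bar z\|_h+\delta\|\bar z\|_{\L^1}
+\frac1h\|\bar z\|^2_{\L^1}\Bigr).
\end{equation}
\end{lemma}

\noindent{\bf Proof. 1.} Let $v,v'$ be front tracking approximations with
accuracy $\theta>0$, as in \cite[Chapter~7]{Bbook}, and let $z=v'-v$. We use
the following properties. There are finitely many fronts $x_\alpha$, with
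strengths $|\sigma_\alpha|$ and families $k_\alpha$, and the total variation is
$\O(\delta)$. Physical fronts are contact discontinuities, with an error at
most $\theta$ in the speed. Non-physical fronts have total strength
$\O(\theta)$ and are faster than all others; for them we put $k_\alpha=n+1$.
The interaction potential $Q=\O(\delta^2)$ is nonincreasing, and at each
interaction the total strength of each family increases by at most
$\O(1)|\Delta Q|$.

Join $v(t,x)$ to $v'(t,x)$ by moving along the contact curves of the families
$1,\dots,n$ in turn, by amounts $\xi_1,\dots,\xi_n$. Let $\tilde\lambda_i$ be
the constant value of $\lambda_i$ on the $i$-th arc. If ${\bf l}_i,{\bf r}_i$
are dual bases of left and right eigenvectors of $Df(0)$, then
\begin{equation}\label{xi}
\xi_i={\bf l}_i\cdot z+\O(\delta)|z|,\qquad\qquad
\tilde\lambda_i-\lambda_i(v)=\O(1)\sum_{j\ne i}|\xi_j| .
\end{equation}
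Denote by $[\,\cdot\,]_\alpha$ the jump across a front of $v$ or $v'$, and set
$$g(t)\doteq\theta+\sum_{k_\alpha\le n}|\sigma_\alpha|
\sum_{j\ne k_\alpha}|\xi_j(t,x_\alpha-)| .$$
We claim that, for each $i$,
\begin{equation}\label{jumps}
\sum_\alpha\Bigl|\bigl[\xi_i(\tilde\lambda_i-\dot x_\alpha)\bigr]_\alpha\Bigr|
+\sum_\alpha\Bigl|\bigl[|\xi_i|(\tilde\lambda_i-\dot x_\alpha)\bigr]_\alpha\Bigr|
\le Cg(t).
\end{equation}
Speed errors and non-physical fronts contribute $\O(\theta)$. So consider an
exact $k$-contact with size $\sigma$ and speed $\lambda$, and put
$a^\pm=\xi_i^\pm(\tilde\lambda_i^\pm-\lambda)$ and $X=\sum_{j\ne k}|\xi_j^-|$.
If $X=0$, the three states involved lie on one $k$-contact curve, so that
$a^\pm=0$ and $\tilde\lambda_k^\pm=\lambda$. If $\sigma=0$, then $a^+=a^-$. By
smoothness, $a^+-a^-=\O(|\sigma|X)$ and $\tilde\lambda_k^\pm-\lambda=\O(X)$.
This bounds the first sum. In the second sum, the jump equals
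$\pm(|a^+|-|a^-|)$ if $i\ne k$, and $\pm(a^+-a^-)$ if $\xi_i^\pm$ have the same
sign. In the remaining case $i=k$ and $\xi_k^\pm=\O(|\sigma|)$, so that both
$a^\pm$ are $\O(|\sigma|X)$. This proves \eqref{jumps}.

\step2 We use the weights of \cite{BLY}, without their constant term. Let
$$W_i(t,x)\doteq\sum_{x_\alpha<x,\ k_\alpha>i}|\sigma_\alpha|
+\sum_{x_\alpha>x,\ k_\alpha<i}|\sigma_\alpha|+C_1\bigl(Q(v)+Q(v')\bigr)
=\O(\delta),$$
with $C_1$ so large that $W_i$ does not increase at interaction times. Between
these times, strict hyperbolicity and \eqref{jumps} give
$$\frac d{dt}\sum_i\int W_i|\xi_i|\,dx\le-c\,(g-\theta)+C\delta g .$$
Write $Z=\|z(0)\|_{\L^1}$, and let $o(1)$ denote terms that vanish as
$\theta\to0$. For small $\delta$ we deduce the first of the bounds
\begin{equation}\label{gint}
\int_0^tg\,ds\le C\delta Z+o(1),\qquad\qquad
\sup_{s\le t}\|z(s)\|_{\L^1}\le CZ+o(1),
\end{equation}
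and the second one then follows from \eqref{jumps}. Next we use a transversal
interaction functional, as in \cite{BiB}. For $i<j$,
$$\frac d{dt}\iint_{x<y}|\xi_j(x)|\,|\xi_i(y)|\,dx\,dy
\le-c\int|\xi_i\xi_j|\,dx+Cg\,\|z\|_{\L^1}.$$
Therefore
\begin{equation}\label{trans}
\int_0^t\!\!\int|\xi_i\xi_j|\,dx\,ds\le CZ^2+o(1),\qquad i\ne j .
\end{equation}

\step3 The function $\lambda_i(v)$ jumps only across fronts with
$k_\alpha\ne i$, which the $i$-characteristics cross transversally. Hence the
flow of $\dot x=\lambda_i(v)$ consists of piecewise affine homeomorphisms. Each
crossing multiplies the slope by $1+\O(|\sigma_\alpha|)$, and lowers the value
of $W_i$ along the characteristic by $|\sigma_\alpha|$. All slopes are
therefore $1+\O(\delta)$.

Given $\vp$ with $|\vp|\le1$ and $\mathrm{Lip}(\vp)\le1/h$, let $\chi_i$ be
constant along this flow, with $\chi_i(t,\cdot)=\vp\cdot{\bf r}_i$. Then
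$|\chi_i|\le C$ and $|\chi_{i,x}|\le C/h$. By \eqref{xi} and \eqref{jumps},
$$\Bigl|\frac d{ds}\int\chi_i\xi_i\,dx\Bigr|
\le\int\bigl|\chi_{i,x}\,(\tilde\lambda_i-\lambda_i(v))\,\xi_i\bigr|\,dx+Cg
\le\frac Ch\sum_{j\ne i}\int|\xi_i\xi_j|\,dx+Cg .$$
We integrate over $[0,t]$, sum over $i$, and use \eqref{xi} at the two
endpoints. By \eqref{gint} and \eqref{trans},
$$\int\vp\cdot z(t)\,dx\le C\bigl(\|z(0)\|_h+\delta Z+Z^2/h\bigr)+o(1).$$
Letting $\theta\to0$ we obtain \eqref{weak}.\qed

\bigskip
The rest of this section concerns the system \eqref{sys}. Here $K$ and $N$ are
large integers, and $C$ denotes absolute constants. We can write
$$(u,\eta)=\sum_jG_j(w_j),\qquad\qquad(f,q)=\sum_j\lambda_jG_j(w_j),$$
where the first four components of $G_j(\xi)\in\R^5$ are a permutation of
$\xi,\xi^3,\xi^5,\xi^7$, and the fifth is $\xi^2$. The \emph{residual} of a
piecewise constant function $w$ is the $\R^5$-valued measure
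$$\Res(w)\doteq(u,\eta)_t+(f,q)_x=\sum_j(\partial_t+\lambda_j\partial_x)G_j(w_j).$$
Let $\bfe=(0,0,0,0,1)$. For $\R^5$-valued measures, $\mu\le\mu'$ means that
$\mu'-\mu$ is $\bfe$ times a nonnegative measure. Entropy weak solutions are
thus characterized by $\Res(w)\le0$.

We call a vector $c=(c',e)\in\R^4\times\R$ \emph{admissible} if $e>0$ and
$|c'|\le K^{-11}e$. The number $e$ is its \emph{energy}.

\begin{lemma}\label{l:prof}
There is an absolute constant $A\ge4$ such that the following holds for large
$K$. Let $j\in\{1,\dots,4\}$, $K^{-2}\le b\le1$, $|w^*|\le4b/A$, and let
$c=(c',e)$ be admissible. Then there is a step function $\Phi$ on an interval
$[0,p]$ with $p\le e/b^2$, which has at most eight steps, takes values in
$\{\pm b,\dots,\pm4b\}$, and satisfies
\begin{equation}\label{mom}
\int_0^p\bigl(G_j(\Phi(y))-G_j(w^*)\bigr)\,dy=c .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Set $p=4e/(30b^2-4(w^*)^2)$. For $i=1,\dots,4$, let
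$\Phi=\pm ib$ on an interval of length $p(1\pm\theta_i)/8$. The fifth equation
in \eqref{mom} holds for any choice of the $\theta_i\in[-1,1]$. The other four
read
$$\sum_{i=1}^4i^l\,\theta_i=\frac{4c'_{(l)}}{p\,b^l}+4\Bigl(\frac{w^*}b\Bigr)^l,
\qquad l=1,3,5,7,$$
where $c'_{(l)}$ is the appropriate component of $c'$. The matrix on the left
is invertible, being of Vandermonde type. The right hand sides are bounded by
$30K^{-11}b^{-5}+16/A\le30/K+16/A$. For $A$ and $K$ large the solution thus
satisfies $|\theta_i|\le1$.\qed

\bigskip
By a \emph{segment} $\sigma$ we mean a straight segment in the $t$-$x$ plane
with speed in $[-3,3]$. Its center is $z(\sigma)$ and its duration is
$|\sigma|>0$. We identify $\sigma$ with the uniform probability measure on it.
A \emph{dipole} with \emph{axis} $\sigma$ is a measure
\begin{equation}\label{dip}
\omega=\sum_{l=0}^8c_l\,\sigma_l,\qquad c_l\in\R^5,\qquad\sum_{l=0}^8c_l=0,
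\end{equation}
where the segments $\sigma_l$ span the same time interval as $\sigma$ and stay
within horizontal distance $|\sigma|/N$ from it. Its \emph{size} is
$\max_l|c_l|$.

We now describe the only operation that we shall perform on $w$. Let
$c=(c',e)$ be admissible and $K^{-2}\le b\le1$. Let $\sigma,\sigma'$ be
disjoint segments on a line $x=x_0+\lambda_jt$, with $\sigma$ the earlier one.
Call $I$ the smallest time interval that covers both, and set
$y=x-x_0-\lambda_jt$. Suppose that a \emph{shift} $a\ge0$ satisfies the two
conditions
\begin{itemize}
\item[{\bf (I1)}] $w_j$ equals a constant $w^*$ with $|w^*|\le4b/A$, on a
neighborhood of the set $\{t\in I,\ a\le y\le a+e/b^2\}$;
\item[{\bf (I2)}] $a+e/b^2\le\min\{|\sigma|,|\sigma'|\}/N$.
\end{itemize}
Let $\psi(t)$ grow linearly from 0 to 1 during $\sigma$, remain equal to 1
until $\sigma'$ begins, and decrease linearly to 0 during $\sigma'$. With
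$\Phi$ as in Lemma~\ref{l:prof}, redefine
$$w_j=\Phi\Bigl(\frac{y-a}{\psi(t)}\Bigr)\qquad\hbox{for}\quad t\in I,\quad
a<y<a+p\,\psi(t).$$
We call this \emph{inserting a $j$-packet from $\sigma$ to $\sigma'$}, with
vector $c$ and amplitude $b$. The packet is \emph{slow} if $|\lambda_j|=1$ and
\emph{fast} if $|\lambda_j|=2$. If $0=y_0\le\dots\le y_8=p$ are the endpoints
of the steps of $\Phi$, its \emph{edges} are the nine curves
$y=a+y_l\psi(t)$, $t\in I$. We write $\Delta\Res$ for the change in the
residual caused by one or more insertions.

\begin{lemma}\label{l:ins}
For the insertion just described, one has
\begin{equation}\label{ins}
c\,(\sigma-\sigma')=\Delta\Res+\omega+\omega',
\end{equation}
where $\omega,\omega'$ are dipoles with axes $\sigma,\sigma'$ and size at most
$K^3e$. If $\sigma$ is omitted, and $\psi=1$ at all times before $\sigma'$,
then \eqref{ins} holds with $\sigma$ and $\omega$ deleted.
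\end{lemma}

\noindent{\bf Proof.} Let $[G_j]_l$ be the jump of $G_j(w_j)$ across the $l$-th
edge, and set $c_l=-y_l[G_j]_l$. By {\bf (I1)}, $\Delta\Res$ is carried by the
edges, and on the $l$-th edge it equals $c_l\,\dot\psi(t)\,dt$. Thus
$\Delta\Res=\sum_{l=1}^8c_l(\sigma_l-\sigma_l')$, where $\sigma_l,\sigma_l'$
are the portions of that edge during $\sigma,\sigma'$. Summation by parts in
\eqref{mom} gives $\sum_lc_l=c$, while $|c_l|\le Cpb\le CK^2e$. By {\bf (I2)},
we can take $\omega=\sum_lc_l(\sigma-\sigma_l)$ and
$\omega'=\sum_lc_l(\sigma_l'-\sigma')$.\qed

\bigskip
For points $z=(t,x)$ and $z'=(t',x')$, set
$$[z,z']\doteq(t'-t)-|x'-x|,\qquad\qquad\bft\doteq(1,0),$$
and write $z\preceq z'$ if $[z,z']\ge0$. Note that
$[z,z'']\ge[z,z']+[z',z'']$. A \emph{transfer} is a measure
$c\,(\sigma-\sigma')$ with $c$ admissible, such that, for
$L=\max\{|\sigma|,|\sigma'|\}$, one has $[z(\sigma),z(\sigma')]\ge10L$ and the
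two centers are at most $30L$ apart in time. We call $L$ its \emph{scale} and
$z(\sigma)$ its \emph{center}.

A measure of the form \eqref{dip} can be turned into transfers by letting some
energy flow through it. Indeed, let $\bfn=e\,\bfe$ with
$e\ge K^{12}\max_l|c_l|$, $e>0$. Then $\bfn$ and all the vectors $\bfn+c_l$ are
admissible, and for any two segments $\alpha,\alpha'$ we have
\begin{equation}\label{relay}
\omega+9\bfn\,(\alpha-\alpha')=\sum_{l=0}^8\Bigl(\bfn\,(\alpha-\sigma_l)
+(\bfn+c_l)(\sigma_l-\alpha')\Bigr).
\end{equation}

The last lemma connects many pairs of distant segments by slow packets, while
keeping the ends of these packets well spread in time. A family of segments,
counted with multiplicity, is \emph{$\Lambda$-sparse} if it has at most
$\Lambda K$ members and if, for each $\ell>0$, every time interval of length
$\ell$ contains the centers of at most $\Lambda$ members of duration exactly
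$\ell$. Here $\Lambda$ is a positive integer.

\begin{lemma}\label{l:route}
Let $L>0$. Consider finitely many measures $c\,(\sigma-\sigma')$, called
\emph{requests}, with $c$ admissible and
\begin{equation}\label{req}
|\sigma|,\,|\sigma'|\le L/K,\qquad\qquad[z(\sigma),z(\sigma')]\ge5L .
\end{equation}
Assume that the segments $\sigma$ form a $\Lambda$-sparse family, and that so
do the segments $\sigma'$. Then for each request there are segments
$\beta_i,\beta_i'$, $i=1,2,3$, with the following properties.
\begin{itemize}
\item[(i)] $\beta_i$ and $\beta_i'$ are disjoint, and lie in this order on a
line with speed $\pm1$.
\item[(ii)] Setting $\beta_0'=\sigma$ and $\beta_4=\sigma'$, one has
\begin{equation}\label{route}
c\,(\sigma-\sigma')=\sum_{i=1}^3c\,(\beta_i-\beta_i')
+\sum_{i=0}^3c\,(\beta_i'-\beta_{i+1}).
\end{equation}
Each of the last four terms is a transfer between segments of equal duration.
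This duration is $|\sigma|$, $|\sigma'|$ or $L/K$.
\item[(iii)] The center $z$ of each new segment satisfies
$z(\sigma)\preceq z\preceq z(\sigma')$.
\item[(iv)] The new segments of all requests together form a $C\Lambda$-sparse
family.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Let $|\beta_1|=|\sigma|$ and $|\beta_3'|=|\sigma'|$, and
give duration $L/K$ to the other four segments. We impose
$$z(\beta_{i+1})=z(\beta_i')+20|\beta_i'|\,\bft\quad(0\le i\le3),\qquad
z(\beta_i')=z(\beta_i)+\theta_i\bigl(1,(-1)^{i+1}\bigr)\quad(1\le i\le3).$$
These equations determine $\theta_2$ and $\theta_1+\theta_3$. By \eqref{req},
both numbers are at least $(5L-80L/K)/2\ge2L$. Hence every choice of
$\theta_1\in[L/2,3L/2]$ gives (i)--(iii).

The segments $\beta_1$ form a $\Lambda$-sparse family, and so do the segments
$\beta_3'$. It remains to control the two \emph{turning times} of each request,
namely the times of $z(\beta_1')$ and $z(\beta_2')$. Each of them equals
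$\theta_1$ plus a constant. We treat the requests one after another. At most
$2\Lambda K$ turning times have been fixed before a given request. Averaging
over $\theta_1$, we find a value for which at most $8\Lambda$ of them lie
within $L/K$ of one of the two new turning times. Now take any interval of
length $L/K$. Looking at the last request that has a turning time in it, we see
that it contains at most $8\Lambda+2$ turning times. This proves (iv).\qed

\section{Proof of Theorem~\ref{t:1}}\label{sec:3}

We keep a list of \emph{jobs}. These are measures which still have to be added
to the residual in order to make it $\le0$. By inserting packets, a job of
scale $L$ is replaced with jobs of scale at most $L/K$. This consumes a small
amount of energy, which is taken from \emph{depots} attached to the job.
Filling the depots of the new jobs creates further jobs, said to be of higher
\emph{rank}. A job is abandoned when its scale is very small, or when its rank
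is so high that its mass is negligible.

\step1 We fix the parameters. Given a large integer $m$, set
\begin{equation}\label{par}
\begin{gathered}
s=66m,\qquad r=4ms,\qquad d=mr,\qquad\gamma=32/r,\\
K=2^{m^6},\qquad B=K^s,\qquad N=K^r=B^{4m}.
\end{gathered}
\end{equation}
Note that $\gamma d=32m$. For $k\ge0$ and $0\le\nu\le r$, define
\begin{equation}\label{EF}
E_{k,\nu}=N^{-5}K^{-m\nu-k+\gamma k},\qquad
F_{k,\nu}=N^{-5}K^{-m\nu-k-\gamma k},\qquad b_k=A^kK^{-2}.
\end{equation}
Every packet will have a \emph{depth} $k\le d$ and a \emph{rank} $\nu\le r$.
Its amplitude will be $b_k$, and its energy at most $E_{k,\nu}$. All estimates
below are meant for $m$ sufficiently large.

\step2 We first arrange a flow of energy through the dipoles of a slow packet.
Let $\omega$ be one of the dipoles in \eqref{ins}, for a slow packet of depth
$k_0$ and rank $\nu$. We assume that its axis has speed 1. For speed $-1$, all
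segments below are to be reflected in $x$. Set
$$E=E_{k_0+r,\nu}=K^{32}N^{-1}E_{k_0,\nu},\qquad
\bfn=K^{-17}E\,\bfe,\qquad\bfn'=K^{-1}E\,\bfe .$$
Cut the time interval of $\omega$ into $N$ equal parts, of length $h$. The
restrictions of $\omega$ to these parts are its \emph{cells}. Each cell has the
form \eqref{dip}, with coefficients bounded by $K^3E_{k_0,\nu}/N=K^{-29}E$, and
with segments at horizontal distance at most $h$ from the axis.

Group the cells into \emph{blocks} of $B$ consecutive ones. Let
$\omega_1,\dots,\omega_B$ be a block, and let $z_i=z_0+(ih,ih)$ be the center
of the portion of the axis that belongs to $\omega_i$. We use this formula for
all integers $i$. With $\ell=h/(KB)$, define
$$\zeta_i=z_i+(20h+40i\ell)\,\bft,\qquad
\zeta_i'=\zeta_i+(40h,80h)=z_{i+80}+(-20h+40i\ell)\,\bft .$$
We introduce the following segments, all of duration $\ell$:
\begin{itemize}
\item $\alpha_i,\alpha_i'$, with speed 2 and centers $\zeta_i$, $\zeta_i'$;
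\item $\beta_i,\beta_i'$, with speed 1 and centers $\zeta_i+20\ell\,\bft$,
$\zeta_{i+1}-20\ell\,\bft$;
\item $\tilde\beta_i,\tilde\beta_i'$, with speed 1 and centers
$\zeta_i'+20\ell\,\bft$, $\zeta_{i+1}'-20\ell\,\bft$.
\end{itemize}
The two segments of each pair lie on one line, since their centers differ by
$(40h,80h)$ or by $(h,h)$. The picture is as follows. Energy that has crossed
the $i$-th cell is carried by a fast packet from $\alpha_i$ to $\alpha_i'$,
from where it can cross the cell $i+80$. The dipoles of the fast packets need a
larger flow of energy. This is provided by two chains of slow packets, each of
which serves the entire block.

Accordingly, we define
\begin{equation}\label{mui}
\mu_i=\omega_i+9\bfn\,(\alpha_{i-80}'-\alpha_i')+9\bfn'(\beta_{i-1}'-\beta_i')
+9\bfn'(\tilde\beta_{i-1}'-\tilde\beta_i').
\end{equation}
The added terms telescope, and give
\begin{equation}\label{fuel}
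\sum_{i=1}^B\omega_i+\Psi\ \ge\ \sum_{i=1}^B\mu_i,\qquad\qquad
\Psi\doteq9\bfn\sum_{i=-79}^0\alpha_i'+9\bfn'(\beta_0'+\tilde\beta_0').
\end{equation}
The measure $\Psi$ has 82 terms. Each of $\omega_i,\mu_i,\Psi$ has mass (that
is, total variation) at most $E$. In particular, the mass of $\Psi$ does not
contain the factor $B$.

\step3 We now define the jobs. A job $J$ has a depth $k\le d$, a rank
$\nu\le r$, a center $z$, a scale $L$, and a measure $\mu_J$. There are two
kinds.
\begin{itemize}
\item[(T)] A transfer with energy at most $E_{k,\nu}$. Its center and scale
were defined in Section~\ref{sec:2}.
\item[(B)] A \emph{belt of height} $H\in\{1,\dots,r\}$. This is one of the
groups obtained by dividing the $N$ cells of a dipole, as in step 2, into
groups of $K^H$ consecutive cells. It has the rank of the packet, and depth
$k=k_0+r-H$. Its center and scale are the center and duration of the
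corresponding portion of the axis. Its measure is the sum, over its cells, of
the $\omega_i$ if $H\ge s$, and of the $\mu_i$ if $H<s$.
\end{itemize}
Thus a belt of height $r$ is a whole dipole, and a belt of height $s$ is a
block. The mass of a belt is at most $K^HE_{k+H,\nu}$. For both kinds of jobs,
$\mu_J$ is supported within distance $100L$ from $z$, and
\begin{equation}\label{mass}
\int d\mu_J=0,\qquad\qquad|\mu_J|(\R^2)\le N^{-4}K^{-m\nu-k}.
\end{equation}

For each $\kappa\in\{\nu+1,\dots,r\}$, the \emph{depot} $\pi_\kappa(J)$ is the
segment with speed 1, duration $L$ and center $z-1000\kappa L\,\bft$. We set
$$\widehat\mu_J\doteq\mu_J+\sum_{\kappa=\nu+1}^rF_{k,\kappa}\,\bfe\,\pi_\kappa(J).$$
Sparseness of a family of jobs is defined as for segments, with the scale in
place of the duration.

\step4 Let $J$ be a job with $k<d$ and $\nu<r$. We \emph{process} it by
inserting packets of depth $k+1$ and creating jobs $J'$ of depth $k+1$, its
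\emph{children}, in such a way that
\begin{equation}\label{proc}
\Delta\Res+\sum_{J'}\widehat\mu_{J'}\ \le\ \widehat\mu_J .
\end{equation}
The existence of shifts satisfying {\bf (I1)}--{\bf (I2)} is checked in step 7.

To \emph{route} a family of requests at rank $\kappa$ means the following. We
apply Lemma~\ref{l:route}, with $L$ the scale of $J$, and insert a slow packet
for each of the first three terms in \eqref{route}. By \eqref{ins}, each
request then equals the resulting $\Delta\Res$, plus four transfers, plus six
dipoles. The dipoles are belts of height $r$. These ten jobs are children of
$J$, and they and the packets are given rank $\kappa$. The requests must have
energy at most $E_{k+1,\kappa}$.

The children of rank $\nu$ are defined by (a), (b) or (c), and those of higher
rank by (d).

\smallskip
(a) If $J$ is a transfer $c\,(\sigma-\sigma')$, cut $\sigma$ and $\sigma'$ into
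$K$ equal pieces $\sigma_i,\sigma_i'$. Then $\mu_J$ is the sum of the requests
$K^{-1}c\,(\sigma_i-\sigma_i')$. They satisfy \eqref{req}, because
$[z(\sigma_i),z(\sigma_i')]\ge10L-4L$, and their energy is at most
$E_{k,\nu}/K\le E_{k+1,\nu}$. We route them at rank $\nu$.

\smallskip
(b) If $J$ is a belt of height $H\ge2$, we take the $K$ belts of height $H-1$
contained in it. If $H\ne s$, their measures add up to $\mu_J$. If $H=s$, their
sum is $\le\mu_J+\Psi$, by \eqref{fuel}.

\smallskip
(c) If $J$ is a belt of height 1, then $L=Kh$. For each of its cells we insert
three packets of rank $\nu$: a fast one from $\alpha_i$ to $\alpha_i'$ with
vector $9\bfn$, and two slow ones, from $\beta_i$ to $\beta_i'$ and from
$\tilde\beta_i$ to $\tilde\beta_i'$, with vector $9\bfn'$. Call
$\omega^\flat,\omega^\sharp$ the dipoles of the fast packet, with axes
$\alpha_i,\alpha_i'$. Their size is at most $K^{-13}E$. By \eqref{ins} and
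\eqref{mui}, $\mu_i$ is the sum of $\Delta\Res$, of the four dipoles of the slow
packets, and of the three measures
$$\omega_i+9\bfn\,(\alpha_{i-80}'-\alpha_i),\qquad
\omega^\flat+9\bfn'(\beta_{i-1}'-\beta_i),\qquad
\omega^\sharp+9\bfn'(\tilde\beta_{i-1}'-\tilde\beta_i).$$
We expand each of these by \eqref{relay}. In the terms coming from the first
measure, the two centers differ by a time between $19h$ and $21h$, and by at
most $h$ in space. These terms are transfers of scale $h$. In the other terms
the centers differ by $20\ell$ in time and by at most $\ell$ in space. These
are transfers of scale $\ell$. All energies are at most $E=E_{k+1,\nu}$. So
each cell gives 54 transfers and four belts of height $r$.

\smallskip
(d) In all cases we then fill the depots, taking $\kappa=\nu+1,\dots,r$ in this
order. At stage $\kappa$ the children of rank less than $\kappa$ are known. Cut
$\pi_\kappa(J)$ into $K$ equal pieces, and distribute these children among the
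pieces as evenly as possible. If $J'$ is assigned to the piece $\sigma$, form
the request
$$F_{k+1,\kappa}\,\bfe\,\bigl(\sigma-\pi_\kappa(J')\bigr).$$
If $J$ is a belt of height $s$ and $\kappa=\nu+1$, form also a request
$c\,(\sigma-\alpha)$ for each of the 82 terms $c\,\alpha$ of $\Psi$, with
$\sigma$ the first piece. The total energy of these 82 requests is at most
\begin{equation}\label{key}
E_{k+s,\nu}=K^{m-s+\gamma(2k+s)}F_{k,\nu+1}\le K^{1-m}F_{k,\nu+1}
\le\frac{F_{k,\nu+1}}{2K}\,.
\end{equation}
Every request formed at stage $\kappa$ thus has energy at most
$F_{k,\kappa}/K\le E_{k+1,\kappa}$. We route them all at rank $\kappa$.

\step5 We check that (d) is legitimate and that \eqref{proc} holds. First, we
claim that the center $z'$ of each child of rank at most $\kappa$ satisfies
\begin{equation}\label{loc}
z-(1000\kappa+100)L\,\bft\ \preceq\ z'\ \preceq\ z+100L\,\bft .
\end{equation}
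For $\kappa=\nu$ this follows from (a)--(c), and it also holds for the centers
of the segments in $\Psi$. Assume it for $\kappa-1$. All children have scale at
most $L/K$, and $1000r/K\le1$. Hence every request $c\,(\sigma-\sigma')$ formed
at stage $\kappa$ satisfies
\begin{gather*}
z-(1000\kappa+1)L\,\bft\preceq z(\sigma)\preceq z-(1000\kappa-1)L\,\bft,\\
z-(1000\kappa-899)L\,\bft\preceq z(\sigma')\preceq z+100L\,\bft .
\end{gather*}
This gives \eqref{req}, and then Lemma~\ref{l:route}(iii) gives \eqref{loc}.

Define the \emph{window} of a job with center $(t,x)$ and scale $L$ as the
interval $[t-2000rL,\ t+2000rL]$. By \eqref{loc}, it contains the windows of
the children, and the lifetimes of all packets inserted when the job is
processed.

The children of rank $\nu$ form a $C$-sparse family. In case (a) this follows
from Lemma~\ref{l:route}(iv), and in cases (b), (c) it is clear. Suppose that
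the children of rank less than $\kappa$ are $\Lambda$-sparse. Then so are their
depots $\pi_\kappa(J')$, and each piece of $\pi_\kappa(J)$ occurs in at most
$\Lambda+82$ requests. By Lemma~\ref{l:route}(iv), the children of rank at most
$\kappa$ are $C\Lambda$-sparse. Moreover, the scales of the children take at
most two values: $|\sigma|/K$ and $|\sigma'|/K$ for a transfer, $L/K$ and
$\ell$ for a belt. We conclude that there is a number $\Gamma=C^r$, with $C$ an
absolute constant, such that:
\begin{itemize}
\item[{\bf (S)}] {\it Processing a job creates at most $\Gamma K$ children and
$\Gamma K$ packets. Each time belongs to the windows of at most $\Gamma$ of
these children.}
\end{itemize}
Since $\ln\Gamma=\O(m^2)$ and $d=\O(m^3)$, the choice of $K$ in \eqref{par}
gives
\begin{equation}\label{big}
2\Gamma\le K^\gamma,\qquad(d+1)2^r\Gamma^d\le K^{1/4},\qquad72A^d\le K^{1/4}.
\end{equation}

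In $\widehat\mu_J$, each piece of $\pi_\kappa(J)$ carries the energy
$F_{k,\kappa}/K$. It serves at most $\Gamma$ children, which use at most
$\Gamma F_{k+1,\kappa}\le F_{k,\kappa}/(2K)$. By \eqref{key}, the other half is
enough for $\Psi$. Therefore
$$F_{k,\kappa}\,\bfe\,\pi_\kappa(J)\ \ge\
(\hbox{sum of the requests at stage }\kappa)
+\sum_{\mathrm{rank}\,J'<\kappa}F_{k+1,\kappa}\,\bfe\,\pi_\kappa(J')+\Psi,$$
where $\Psi$ is present only for a belt of height $s$ and $\kappa=\nu+1$.
Summing over $\kappa$ and adding the relation obtained in (a), (b) or (c), we
obtain \eqref{proc}.

\step6 To start the construction, we take $w=0$ and insert 3-packets of depth
0 with no initial segment, as in the last sentence of Lemma~\ref{l:ins}. The
first one has rank 0 and vector $F_{0,0}\,\bfe$. It ends on the segment
$\sigma_*$ with speed 1 and duration 1, centered at the origin. Its dipole is a
belt of depth 0 and rank 0. Whenever a belt $J$ of depth 0 is created, for each
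of its depots we insert a packet of rank $\kappa$ and vector
$F_{0,\kappa}\,\bfe$ that ends on $\pi_\kappa(J)$. The dipole of this packet is
a new belt of depth 0. Since ranks increase strictly, we obtain $2^r$ packets
and $2^r$ belts, one for each subset of $\{1,\dots,r\}$. By \eqref{ins}, at
this point
$$\Res(w)+\sum_J\widehat\mu_J=-F_{0,0}\,\bfe\,\sigma_*\le0 .$$
We now process all jobs with $k<d$ and $\nu<r$, in order of increasing depth.
Call \emph{terminal} the jobs with $k=d$ or $\nu=r$. By \eqref{proc}, the final
function $w$ satisfies
\begin{equation}\label{final}
\Res(w)+\sum_{J\ \mathrm{terminal}}\mu_J\ \le\ 0 .
\end{equation}

By {\bf (S)} and \eqref{big}, there are at most $K^{k+1/4}$ jobs of depth $k$,
and each time $t$ lies in the windows of at most $2^r\Gamma^k\le K^{1/4}$ of
them. Consequently:
\begin{itemize}
\item[{\bf (S$'$)}] {\it For each $t$, at most $K^{5/4}$ packets have depth 0
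or come from a job whose window contains $t$.}
\end{itemize}
Each packet has nine edges, with jumps of size at most $8b_d$. Hence
\begin{equation}\label{tvw}
\tv\{w(t)\}\le72\,b_d\,K^{5/4}\le K^{-1/2}\qquad\hbox{for all }t .
\end{equation}

We also need to know that the scale of a job of depth $k$, and the durations of
both segments of a transfer or a packet of depth $k$, lie in the interval
\begin{equation}\label{dur}
\bigl[K^{-k}/N,\ K^{-k}\bigr].
\end{equation}
The upper bound is clear. In passing to a child, these lengths are obtained
from those of the parent by dividing by $K$, with one exception. This is the
length $\ell$ of step 2, which equals $K^{-1}B^{-2}$ times the scale of the
corresponding block, and that block is an ancestor of the child. By induction,
the lengths are at least $K^{-k}B^{-2g}$, where $g$ is the number of blocks
among the ancestors. Each block is immediately preceded by $r-s$ belts of
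larger height. Hence $g\le d/(r-s)\le2m$ and $B^{2g}\le N$.

\step7 We show that every packet can be inserted. We argue by induction on the
packets, in the order in which they are created. The bounds of steps 5 and 6
hold for the part of the construction already completed, whatever shifts were
chosen.

Set $\vartheta=K^{4+32m}N^{-5}$. A packet of depth $k$ has
$e/b_k^2\le\vartheta K^{-k}$. By \eqref{dur}, the speed of any edge of any
$j$-packet differs from $\lambda_j$ by at most $\vartheta N$.

Consider a new $j$-packet of depth $k\ge1$. Its lifetime $I$ has length at most
$4000rK^{1-k}\le K^{2-k}$. Each earlier packet of positive depth comes from a
job whose window has length at least $K^{1-k}/N$. If this window meets $I$, it
contains one of the $KN+1$ equally spaced points of $I$, endpoints included. By
{\bf (S$'$)}, at most $K^3N$ earlier packets exist at some time in $I$.

We use the coordinate $y$ of the new packet. During $I$, each edge of an
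earlier $j$-packet stays in a $y$-interval of length $\vartheta NK^{2-k}$.
Each earlier $j$-packet of depth $k$ lies entirely in a $y$-interval of length
$\vartheta K^{-k}$. The shifts $a$ for which $[a,\,a+\vartheta K^{-k}]$ meets
one of these closed intervals form a set of measure at most
$$K^3N\cdot10\cdot2\vartheta NK^{2-k}\le K^{10+32m}N^{-3}K^{-k}
<\frac{K^{-k}}{2N^2}\,.$$
Choose $a\in[0,\,K^{-k}/(2N^2)]$ outside this set. Then {\bf (I2)} holds, by
\eqref{dur}. The set in {\bf (I1)} meets no edge of a $j$-packet, so $w_j$ is
constant near it. It also meets no $j$-packet of depth $k$, so this constant is
bounded by $4b_{k-1}=4b_k/A$. This gives {\bf (I1)}.

For depth 0 it suffices to make the $2^r$ packets disjoint. This excludes a set
of shifts of measure at most $2^{r+1}\vartheta<1/(2N^2)$, and gives $w^*=0$.
The construction is now complete.

\step8 We estimate the terminal jobs. For every strip
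$\Sigma=[\tau,\tau']\times\R$ and every test function $\vp$, we claim that
\begin{equation}\label{small}
\sum_{J\ \mathrm{terminal}}\Bigl|\int_\Sigma\vp\,d\mu_J\Bigr|
\le K^{-d}\,\|\vp\|_{W^{1,\infty}} .
\end{equation}
Let $\|\vp\|_{W^{1,\infty}}=1$. We use \eqref{mass} for three groups of jobs.
\begin{itemize}
\item Since $mr=d$, the jobs of rank $r$ have total mass at most
$(d+1)K^{1/4}N^{-4}K^{-d}$.
\item The jobs of depth $d$ whose window contains $\tau$ or $\tau'$ have total
mass at most $2K^{1/4}N^{-4}K^{-d}$.
\item Any other job of depth $d$ is supported either inside or outside
$\Sigma$. Its measure has integral zero, and its support has diameter at most
$200K^{-d}$. Together, these jobs contribute at most
$K^{d+1/4}\cdot CK^{-d}\cdot N^{-4}K^{-d}$.
\end{itemize}
Adding the three bounds we obtain \eqref{small}.

Next, let $T_0=4000r^2$. The belts of depth 0 are centered on the $t$-axis, at
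times in $[-1000r^2,0]$. Hence all windows lie inside $]-T_0,T_0[\,$. By
\eqref{loc}, for $t\ge-T_0$ the function $w$ is supported where $|x|\le2T_0$.
At time $-T_0$ only the component $w_3$ is nonzero. The first packet gives
$\int w_3^2\,dx\ge N^{-5}$, and $|w_3|\le1$. By time $T_0$ every packet has
ended. Thus
\begin{equation}\label{vanish}
\|w(-T_0)\|_{\L^1}\ge N^{-5},\qquad\qquad w(t)=0\quad\hbox{for }t\ge T_0 .
\end{equation}

\step9 Finally we let $m$ vary. For each $m\ge m_0$, rescale the function just
constructed by setting
$$w^m(t,x)=w\bigl(Kt-T_0,\ K(x-2^{-m})\bigr),\quad t\ge0,\qquad\qquad
\bar w^m=w^m(0,\cdot).$$
Then $w^m$ is supported where $t\le2^{-m-4}$ and $|x-2^{-m}|\le2^{-m-4}$. The
rescaling preserves \eqref{final}, \eqref{tvw} and \eqref{small}. Let $\bar u$
correspond through \eqref{sys} to $\sum_{m\ge m_0}\bar w^m$. For $m>m_0$, let
$u^{(m)}$ correspond to
$$w^m(t,x)+\sum_{m'\ge m_0,\ m'\ne m}\bar w^{m'}(x-t).$$
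The terms of this sum have disjoint supports, and all but the first are exact
solutions of the form \eqref{exact}. So $u^{(m)}(0)=\bar u$, and the residual
of $u^{(m)}$ is $\Res(w^m)$. If $m_0$ is large, \eqref{tvw} shows that
$u^{(m)}(t)\in\D$, with total variation at most $\delta$. The term $m'=m_0$
shows that the total variation is also bounded below by a constant $v_0>0$,
independent of $m$ and $t$. For $t\le1$ the support lies in $[-2,2]$. All jumps
have speed in $[-3,3]$, so {\bf (AL)} holds.

Given a small $\ve>0$, let $m$ be the least integer with $K^{-d}\le\ve^3$, and
set $u^\ve=u^{(m)}$. The brackets in {\bf (P$_\ve$)} are the components of
$-\int_\Sigma\vp\,d\Res(w^m)$. For $\tau'-\tau\ge\ve$ and $\ve$ small, we have
$\ve^3\le C_0\,\ve(\tau'-\tau)v_0$. Hence {\bf (P$_\ve$)} follows from
\eqref{final} and \eqref{small}.

At time 1 the exact solution contains the wave $\bar w^m(x-1)$, which is
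missing from $u^\ve$. By \eqref{vanish},
$$\|u^\ve(1)-S_1\bar u\|_{\L^1}\ge\tfrac12K^{-1}N^{-5}\ge\exp(-Cm^8).$$
On the other hand $\ln K^d=264\,m^9\ln2$, so that $m\le C|\ln\ve|^{1/9}$. Since
$8/9<9/10$, this proves \eqref{lower} for all small $\ve$.\qed

\section{Proof of Theorem~\ref{t:2}}\label{sec:4}

\step1 By {\bf (AL)} and \eqref{Slip}, it is enough to prove \eqref{upper} at a
time $t^*\in\ve\Nat\cap[0,T]$. Given a positive multiple $p\le1$ of $\ve$, set
$$t_i=\min\{ip,t^*\},\qquad z_i=u(t_i)-S_{t_i-t_{i-1}}u(t_{i-1}),\qquad
\E(p)=\sum_{i\ge1}\|z_i\|_{\L^1}.$$
There are at most $C/p$ nonzero terms. By \eqref{Slip},
\begin{equation}\label{tel}
\|u(t^*)-S_{t^*}u(0)\|_{\L^1}\le L_0\,\E(p).
\end{equation}
On $[t_{i-1},t_i]$, the $\L^1$ distance between $u(t)$ and
$S_{t-t_{i-1}}u(t_{i-1})$ is at most $Cp$. In particular $\E(\ve)\le C$. Now
use {\bf (P$_\ve$)} with a test function that does not depend on $t$ in this
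strip, and subtract the weak formulation for the exact solution. For $h\le1$ we
obtain
\begin{equation}\label{zi}
\|z_i\|_{\L^1}\le Cp,\qquad\qquad\|z_i\|_h\le C\,\frac{p^2+\ve p}h\le C\,\frac{p^2}h .
\end{equation}

\step2 Let $H\le1$ be a multiple of $p$, and let $[\tau,\tau']$ be one of the
intervals in the definition of $\E(H)$. Then
$$u(\tau')-S_{\tau'-\tau}u(\tau)=\sum_{\tau\le t_{i-1}<\tau'}
\Bigl(S_{\tau'-t_i}u(t_i)-S_{\tau'-t_i}\bigl(u(t_i)-z_i\bigr)\Bigr).$$
The functions $u(t_i)$ and $u(t_i)-z_i$ have total variation $\O(\delta)$. By
Lemma~\ref{l:weak} and \eqref{zi}, the norm $\|\cdot\|_h$ of the $i$-th term is
at most $C_2\,\delta\|z_i\|_{\L^1}+Cp^2/h$, where $C_2$ depends only on the
system. We apply \eqref{interp} to the left hand side, and sum over the
intervals $[\tau,\tau']$, of which there are at most $C/H$. This yields
$$\E(H)\le C_3\,\delta\,\E(p)+C\Bigl(\frac ph+\frac hH\Bigr),$$
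with $C_3$ again depending only on the system. Choosing $\delta\le1/(2C_3)$ and
$h=\sqrt{pH}$, we find
\begin{equation}\label{rec}
\E(H)\le\tfrac12\,\E(p)+C\sqrt{p/H}\,.
\end{equation}

\step3 Let $k$ be the largest integer with $4^{k^2}\ve\le1$, and let
$p_j=4^{jk}\ve$ for $j=0,\dots,k$. By \eqref{rec},
$\E(p_j)\le\frac12\E(p_{j-1})+C2^{-k}$. Hence $\E(p_k)\le C2^{-k}$. Since
$k\ge(|\ln\ve|/\ln4)^{1/2}-1$, the bound \eqref{upper} follows from
\eqref{tel}.\qed

\section{Concluding remarks}\label{sec:5}

For the system \eqref{sys}, with $T=1$, $R=2$ and $\delta$ small, the two
theorems give
$$\exp\bigl(-|\ln\ve|^{9/10}\bigr)\ \le\ \varrho(\ve)\ \le\
C\exp\bigl(-c\,|\ln\ve|^{1/2}\bigr)$$
for all small $\ve$. The rate is thus slower than every power of $\ve$, and
faster than every power of $1/|\ln\ve|$. By adding decoupled scalar equations,
linear or genuinely nonlinear, the lower bound extends to systems of any size
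$n\ge4$.

It follows that an a posteriori estimate of order $\ve^\alpha$, valid for all
systems, cannot rest only on the total variation and on the properties
{\bf (AL)}, {\bf (P$_\ve$)}. Further information about the approximation is
necessary, such as that collected by the post-processing in \cite{BCS}. Our
approximations are built for the purpose, and Theorem~\ref{t:1} does not say
that any standard scheme converges this slowly.

The rate is not determined by the semigroup. The linear system
$w_{j,t}+\lambda_jw_{j,x}=0$ has the same solutions \eqref{exact} and the same
entropy as \eqref{sys}. For that system, test functions transported along the
characteristics bound the error by $C\ve/h$ in the norm $\|\cdot\|_h$, and
\eqref{interp} gives $\varrho(\ve)\le C\sqrt\ve$. The loss in Theorem~\ref{t:1}
is due entirely to the nonlinear choice of the conserved quantities.

We have not determined the sharp power of $|\ln\ve|$ for \eqref{sys}. Nor do we
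know whether a bound like \eqref{upper} holds in the presence of genuinely
nonlinear fields. Finally, our packets keep their shape for a time much longer
than their width divided by their amplitude, which genuine nonlinearity would
prevent. A power rate therefore remains possible when all fields are genuinely
nonlinear.

\end{document}
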